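\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A $q$-analog of the symplectic monodromy map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\it Proof.\quad}}{\hfill$\Box$\par\medskip}
\newcommand{\Remark}{\medskip\noindent{\sl Remark.}\quad}
\newcommand{\ot}{\mathbin{\overset{\otimes}{,}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
The map sending a linear $q$-difference system to its connection matrix is
shown to be Poisson, for arbitrary rank and degree and non-resonant exponents.
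It carries the trigonometric Sklyanin bracket into a quadratic bracket given
by the elliptic dynamical $r$-matrix. Minors of the connection matrix yield a
complete set of canonical coordinates which every connection preserving
deformation leaves fixed. In particular the Riemann--Hilbert map of the
$q$-Painlev\'e VI equation is symplectic.
\end{abstract}

\section{Introduction}

Jimbo and Sakai \cite{JS} obtained the $q$-$P_{VI}$ equation by deforming a
linear $q$-difference system of rank $2$ and degree $2$ while keeping its
Birkhoff connection matrix \cite{Bir} fixed. They proposed to build a general
theory of such deformations, and listed the symplectic structure among its
problems. The algebraic side of this theory is now well developed
\cite{Bor,Sa2,Ra,LTX,Ma}. On the side of the connection matrices, the most
detailed results concern $q$-$P_{VI}$ itself. Its connection matrices form an
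affine Segre surface \cite{ORS,JR,RS}. This surface is biholomorphic to the
space of initial conditions \cite{Ro}, and its defining equations give it a
Poisson bracket \cite{JMR}.

For differential equations the two sides are tied together by a basic theorem:
the monodromy map is Poisson \cite{Hi,AM,KS,Bo}. To our knowledge no
$q$-analog of this theorem has been proved. Recently Lin, Tang and Xu
\cite[\S1.1]{LTX}, working with systems of degree one, asked whether the
connection data carry a Poisson structure associated with an elliptic
$r$-matrix. They left open the problem of finding the brackets on both sides
and proving that the map between them is Poisson.

In this article we solve this problem for systems of any rank $m$ and any
degree $N$ with non-resonant exponents, in Birkhoff's normalization. The answer
is the formula (\ref{eqn:PP}) for the brackets of the connection matrix. From
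it we obtain $(m-1)(mN-2)$ explicit canonical coordinates in which all the
connection preserving deformations become the identity map. For $m=N=2$ this
strengthens the theorem of \cite{JS}: the connection matrix defines a canonical
transformation which integrates $q$-$P_{VI}$ (see (\ref{eqn:form})).

The elliptic $r$-matrix that we meet is Felder's \cite{Fel}, and brackets of
the shape (\ref{eqn:PP}) are those of the dynamical Poisson groupoids of
\cite{EV}. The plan of computing the brackets of the fundamental solutions
first is taken from the differential case \cite{KS}. Our result also has
precursors in quantum group theory, where elliptic $R$-matrices are produced
from trigonometric ones by solving difference equations \cite{FR,JKOS}. The
proof below does not use them.

The plan is as follows. Section 2 collects the facts we need on linear
$q$-difference systems, and Section 3 introduces the bracket on their
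coefficients. In Section 4 we derive the bracket of the connection matrix.
Section 5 treats the deformations and Section 6 their first integrals. In
Section 7 we specialize to $q$-$P_{VI}$. The last section mentions some
remaining problems.

\section{Linear $q$-difference systems}

Fix $q$ with $0<|q|<1$ and a value of $\log q$. We write
\[
x=q^u,\qquad x'=q^v,\qquad w=u-v,\qquad s=x/x'=q^w ,
\]
and $\vartheta(x)=(x;q)_\infty(q/x;q)_\infty$, so that
$\vartheta(qx)=-x^{-1}\vartheta(x)$. The matrix units are denoted by $e_{ij}$.

Let $m\ge2$, $N\ge1$. We study the $m\times m$ system
\begin{equation}
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\cdots+A_Nx^N, \label{eqn:sys}
\end{equation}
where $A_0=C_0q^{D_0}C_0^{-1}$ and $A_N=C_\infty q^{D_\infty}C_\infty^{-1}$
with $D_0,D_\infty$ diagonal. The entries of $q^{D_0}=\diag(\theta_i)$ and
$q^{D_\infty}=\diag(\kappa_i)$ are always assumed to be non-resonant:
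\begin{equation}
\theta_i/\theta_j,\ \kappa_i/\kappa_j\notin q^{\Z}\qquad(i\ne j).
\label{eqn:nr}
\end{equation}
The letters $\mu,\nu$ will stand for $0$ or $\infty$. Let $\cX$ be the set of
data $(A,C_0,C_\infty,D_0,D_\infty)$ modulo the constant gauge transformations
$(A,C_\nu)\mapsto(gAg^{-1},gC_\nu)$. Choosing $C_\infty=I$, we see that $\cX$
is a connected complex manifold of dimension $Nm^2+2m$. Let
$\alpha_1,\dots,\alpha_{mN}$ be the zeroes of $\det A(x)$, and let
$\cX'\subset\cX$ be the set where they are distinct modulo $q^\Z$. Its
complement is a proper analytic subset.

\begin{prop}[\cite{Bir}]\label{prop:bir}
The system (\ref{eqn:sys}) has unique solutions of the form
\begin{equation}
Y_0=\hY_0(x)x^{D_0},\qquad
Y_\infty=q^{Nu(u-1)/2}\,\hY_\infty(x)x^{D_\infty}, \label{eqn:Y}
\end{equation}
with $\hY_\nu$ holomorphic at $x=\nu$ and $\hY_\nu(\nu)=C_\nu$. They depend
holomorphically on the data. The matrices $\hY_0^{-1}$ and $\hY_\infty$ are
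holomorphic on $\C^*$. The poles of $\hY_0$ lie among the points
$q^{-k}\alpha_j$ $(k\ge0)$, and those of $\hY_\infty^{-1}$ among the points
$q^k\alpha_j$ $(k\ge1)$.
\end{prop}

The connection matrix $P(u)=Y_0^{-1}Y_\infty$ is an entire function of $u$ of
period $1$. It has the form
\begin{equation}
P(u)=q^{Nu(u-1)/2}x^{-D_0}C(x)x^{D_\infty},\qquad
C(qx)=x^{-N}q^{D_0}C(x)q^{-D_\infty}, \label{eqn:C}
\end{equation}
where $C=\hY_0^{-1}\hY_\infty$ is holomorphic on $\C^*$. Let $\cP$ be the set
of all triples $(D_0,D_\infty,P)$ satisfying (\ref{eqn:nr}) and (\ref{eqn:C})
with some $C$ holomorphic on $\C^*$. The exponents and the Laurent coefficients
of $x^0,\dots,x^{N-1}$ in $C(x)$ are coordinates on $\cP$. Thus $\cP$ is a
connected manifold of the same dimension as $\cX$. Our object of study is the
holomorphic map
\[
\Phi:\cX\longrightarrow\cP,\qquad
(A,C_0,C_\infty,D_0,D_\infty)\longmapsto(D_0,D_\infty,P).
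\]
The following property is classical, and we recall the argument.

\begin{prop}\label{prop:inj}
A point of $\cX'$ is determined by the $\alpha_j$ and its image under $\Phi$.
The map $\Phi$ is locally biholomorphic on $\cX'$.
\end{prop}
\begin{pf}
For two points with the same image and the same $\alpha_j$ we have
$\hY'_\infty\hY_\infty^{-1}=\hY'_0\hY_0^{-1}$. By Proposition \ref{prop:bir}
the two sides have no pole in common. Hence they equal a constant matrix, and
the two points coincide.

Taking determinants in (\ref{eqn:sys}) gives
$\det C(x)={\rm const.}\prod_j\vartheta(x/\alpha_j)$, so the $\alpha_j$ are
locally determined by the image. Therefore $\Phi$ is a locally injective
holomorphic map between manifolds of equal dimension.
\end{pf}

\section{The trigonometric bracket}

Let $\cX^\circ\subset\cX$ be the dense open set where the leading principal
minors of $C_\infty^{-1}C_0$ do not vanish. By the Gauss decomposition, each
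point of $\cX^\circ$ has a representative such that
\begin{quote}
$C_0$ is upper triangular with diagonal part $h=\diag(h_i)$,\\
$C_\infty$ is lower triangular with diagonal part $h^{-1}$.
\end{quote}
Then $A_0$ is upper triangular and $A_N$ is lower triangular. The pair $(A,h)$
determines $C_0$ and $C_\infty$, and serves as a system of local coordinates.
It is unique up to $(A,h)\mapsto(gAg,gh)$ with $g=\diag(\pm1,\dots,\pm1)$.

Put $\Pi=\sum_{i,j}e_{ij}\otimes e_{ji}$, $\Pi_0=\sum_ie_{ii}\otimes e_{ii}$
and
\[
r(s)=\rho(s)\Pi+\frac12\sum_{i\ne j}\sgn(i-j)\,e_{ij}\otimes e_{ji},
\qquad \rho(s)=\frac{s+1}{2(s-1)}.
\]
This is the standard trigonometric solution of the classical Yang--Baxter
equation. It satisfies $\Pi r(1/s)\Pi=-r(s)$ and
\begin{equation}
r(0)=-\tfrac12\Pi_0-\sum_{i<j}e_{ij}\otimes e_{ji},\qquad
r(\infty)=\tfrac12\Pi_0+\sum_{i>j}e_{ij}\otimes e_{ji}. \label{eqn:r0}
\end{equation}
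With the usual notation
$\{F\ot G\}=\sum\{F_{ij},G_{kl}\}\,e_{ij}\otimes e_{kl}$, we define
\begin{gather}
\{A(x)\ot A(x')\}=[\,r(s),A(x)\otimes A(x')\,], \label{eqn:AA}\\
\{\log h_i,A(x)\}=-\tfrac14\bigl(e_{ii}A(x)+A(x)e_{ii}\bigr),\qquad
\{h_i,h_j\}=0. \label{eqn:hA}
\end{gather}
Formula (\ref{eqn:AA}) is the Sklyanin bracket, a Poisson bracket on matrix
polynomials of degree at most $N$ (see \cite{FT}). By (\ref{eqn:r0}) the
triangularity of $A_0$ and $A_N$ defines a Poisson submanifold. The maps
$A\mapsto gAg$, $g$ diagonal, commute with each other and preserve
(\ref{eqn:AA}), since $g\otimes g$ commutes with $r(s)$. Hence the extension
(\ref{eqn:hA}) also satisfies the Jacobi identity. The sign ambiguity above
does not affect the formulas, so $\cX^\circ$ is a Poisson manifold.

Since the partial trace $\tr_1r(s)$ is scalar, $\{\det A(x),A(x')\}=0$. Also
$\{\log h_i,\det A\}=-\frac12\det A$. Therefore the $\alpha_j$ are Casimir
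functions.

To treat $0$ and $\infty$ together, set $\ep_0=-1$ and $\ep_\infty=1$. Let
$\lambda_{\nu i}$ and $h_{\nu i}$ be the diagonal entries of $q^{D_\nu}$ and
$C_\nu$. Letting $x\to\nu$ in (\ref{eqn:AA}) and using (\ref{eqn:r0}),
(\ref{eqn:hA}), we find
\begin{gather}
\{\log\lambda_{\nu i},A\}=\frac{\ep_\nu}2(e_{ii}A-Ae_{ii}),\qquad
\{\log h_{\nu i},A\}=\frac{\ep_\nu}4(e_{ii}A+Ae_{ii}), \label{eqn:lA}\\
\{\lambda_{\mu i},\lambda_{\nu j}\}=0,\qquad
\{\log h_{\mu i},\log\lambda_{\nu j}\}=\frac{\ep_\mu}2\delta_{ij}.
\label{eqn:hl}
\end{gather}
We call a function {\it invariant} if it is independent of $h$ and unchanged
under diagonal conjugation of $A$. Locally this means that it Poisson commutes
with all $\theta_i$ and $\kappa_i$. The invariant functions are the functions
of the system (\ref{eqn:sys}), with numbered exponents, up to constant gauge
transformations. Their brackets involve (\ref{eqn:AA}) alone.

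\section{Derivation of the elliptic bracket}

We shall compute the brackets of $Y_\mu$ with $Y_\nu$ from the difference
equations that they satisfy in $u$ and in $v$. Most of the terms will cancel
when we pass to $P$.

Let $\cL_\nu$ be the space of polynomials in $u$ whose coefficients are
matrices holomorphic at $x=\nu$. For $F\in\cL_\nu$, let $[F]$ be the
polynomial obtained by setting $x=\nu$ in the coefficients and taking the
diagonal part. Put $(\tau F)(u)=q^{-D_\nu}F(u+1)q^{D_\nu}$.

\begin{prop}\label{prop:solve}
{\rm(i)} If $F\in\cL_\nu$ and $\tau F=F$, then $F$ is a constant diagonal
matrix. In particular $F=[F]$.

{\rm(ii)} Let $H(x)$ be holomorphic at $\nu$ and let $c$ be a constant diagonal
matrix. There is a unique $F\in\cL_\nu$ with $(\tau-1)F=H$ and $[F]=u[H]+c$. If
$H$ and $c$ depend holomorphically on a parameter, then so does $F$.
\end{prop}
\begin{pf}
The operator $\tau$ sends $p(u)x^ne_{ij}$ to
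$q^n(\lambda_{\nu j}/\lambda_{\nu i})\,p(u+1)x^ne_{ij}$. By (\ref{eqn:nr}) the
multiplier equals $1$ only for $n=0$, $i=j$. This gives (i) and the uniqueness
in (ii). The other multipliers are bounded away from $1$. So we may divide the
corresponding Taylor coefficients of $H$ by
$q^n\lambda_{\nu j}/\lambda_{\nu i}-1$ without harming convergence. Adding
$u[H]+c$ gives $F$.
\end{pf}

For a matrix $V(u)$ define
\[
(TV)(u)=A(x)^{-1}V(u+1)A(x).
\]
If $V\in\cL_\nu$, put $V^\circ=\hY_\nu^{-1}V\hY_\nu$ and $\pi_\nu V=[V^\circ]$.
Then $(TV)^\circ=\tau V^\circ$, so Proposition \ref{prop:solve} applies to
equations involving $T$ and $\pi_\nu$. If the value of $V$ at $x=\nu$ is
triangular of the same type as $C_\nu$, then $\pi_\nu V$ is just the diagonal
part of this value. On tensors, $T_1,\tau_1,\pi_\nu^1$ act on the first factor
and the variable $u$, while $T_2,\tau_2,\pi^2_\nu$ act on the second factor and
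the variable $v$. For example $\pi^1_\nu r=\frac12\ep_\nu\Pi_0$ by
(\ref{eqn:r0}).

Let $d$ be the differential on $\cX^\circ$ at fixed $u$, and write
$\langle df,dg\rangle=\{f,g\}$. The matrix of one-forms
$V_\nu=dY_\nu\,Y_\nu^{-1}$ is of class $\cL_\nu$. From (\ref{eqn:sys}) and
(\ref{eqn:Y}) we get
\begin{equation}
(T-1)V_\nu=A^{-1}dA,\qquad
\pi_\nu V_\nu=\sum_i(d\log h_{\nu i}+u\,d\log\lambda_{\nu i})\,e_{ii}.
\label{eqn:V}
\end{equation}
Since $r$ depends only on $x/x'$, the bracket (\ref{eqn:AA}) can be written as
\begin{equation}
\langle A(x)^{-1}dA(x)\ot A(x')^{-1}dA(x')\rangle=(T_1T_2-1)r .
\label{eqn:TT}
\end{equation}

For each $v$, let $S_\nu(u,v)$ be the solution, of class $\cL_\nu$ in $u$, of
\begin{equation}
(T_1-1)S_\nu=r,\qquad
\pi^1_\nu S_\nu=\frac{\ep_\nu}2\Bigl(u-\frac12\Bigr)\Pi_0. \label{eqn:S}
\end{equation}
The difference equation continues it meromorphically to all $(u,v)$. Put
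$S'_\nu(u,v)=-\Pi S_\nu(v,u)\Pi$, so that $(T_2-1)S'_\nu=r$. We define
$Z_{\mu\nu}$ by
\begin{equation}
Q_{\mu\nu}:=\langle V_\mu(u)\ot V_\nu(v)\rangle
=r+S_\mu+S'_\nu+Z_{\mu\nu}. \label{eqn:Z}
\end{equation}

\begin{prop}\label{prop:per}
We have $T_1Z_{\mu\nu}=T_2Z_{\mu\nu}=Z_{\mu\nu}$.
\end{prop}
\begin{pf}
We claim that
\begin{equation}
\langle V_\mu(u)\ot A(x')^{-1}dA(x')\rangle=T_2r+(T_2-1)S_\mu .
\label{eqn:mixed}
\end{equation}
For generic $v$ both sides are of class $\cL_\mu$ in $u$. By
(\ref{eqn:V})--(\ref{eqn:S}), the operator $T_1-1$ sends both to
$(T_1T_2-1)r$. By (\ref{eqn:V}) and (\ref{eqn:lA}), $\pi^1_\mu$ sends the left
side to
\[
\frac{\ep_\mu}4(T_2+1)\Pi_0+\frac{\ep_\mu}2u\,(T_2-1)\Pi_0 .
\]
It sends the right side to
\[
\frac{\ep_\mu}2T_2\Pi_0+\frac{\ep_\mu}2\Bigl(u-\frac12\Bigr)(T_2-1)\Pi_0 ,
\]
which is the same. So (\ref{eqn:mixed}) follows from Proposition
\ref{prop:solve}(i).

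The left side of (\ref{eqn:mixed}) is $(T_2-1)Q_{\mu\nu}$, and the right side
is $(T_2-1)(r+S_\mu+S'_\nu)$. Hence $T_2Z_{\mu\nu}=Z_{\mu\nu}$. The other
assertion follows from $Z_{\mu\nu}(u,v)=-\Pi Z_{\nu\mu}(v,u)\Pi$.
\end{pf}

To express $Z_{\mu\nu}$ we need the functions
\[
\phi(s,c)=\frac{(q;q)_\infty^2\,\vartheta(sc)}{\vartheta(s)\vartheta(c)},
\qquad
\zeta(s)=\frac12-\frac{s\vartheta'(s)}{\vartheta(s)} .
\]
They satisfy $\phi(qs,c)=c^{-1}\phi(s,c)$ and $\zeta(qs)=\zeta(s)+1$. For
$|q|<|s|<|q|^{-1}$ they have the expansions
\begin{align}
\phi(s,c)&=-\rho(s)-\rho(c)+\sum_{n\ge1}
\Bigl(\frac{q^nc\,s^n}{1-q^nc}-\frac{q^nc^{-1}s^{-n}}{1-q^nc^{-1}}\Bigr),
\label{eqn:phi}\\
\zeta(s)&=-\rho(s)+\sum_{n\ge1}\frac{q^n(s^n-s^{-n})}{1-q^n}.
\label{eqn:zeta}
\end{align}
The first is Kronecker's identity $\phi(s,c)=\sum_{n\in\Z}s^n/(1-cq^n)$
($|q|<|s|<1$), a case of the ${}_1\psi_1$ sum \cite[\S5.2]{GR}. The second
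comes from the product defining $\vartheta$. Writing
$D_\nu=\diag(d_{\nu i})$, we introduce the elliptic dynamical $r$-matrix
$R^\nu(w)=\sum_{i,j}R^\nu_{ij}(w)\,e_{ij}\otimes e_{ji}$ by
\begin{equation}
\begin{aligned}
R^\nu_{ii}(w)&=\zeta(q^w)-w,\\
R^\nu_{ij}(w)&=q^{w(d_{\nu j}-d_{\nu i})}
\phi\bigl(q^w,q^{d_{\nu j}-d_{\nu i}}\bigr)\qquad(i\ne j).
\end{aligned}\label{eqn:R}
\end{equation}
It has period $1$ in $w$. As $\phi$ is symmetric, it also has period $1$ in
each $d_{\nu i}$.

\begin{prop}\label{prop:Z}
We have $Z_{0\infty}=Z_{\infty0}=0$ and
\[
Z_{\nu\nu}=\ep_\nu\bigl(Y_\nu(x)\otimes Y_\nu(x')\bigr)R^\nu(w)
\bigl(Y_\nu(x)\otimes Y_\nu(x')\bigr)^{-1}.
\]
\end{prop}
\begin{pf}
Fix $\mu,\nu$. In this proof
\[
W^\circ=\bigl(\hY_\mu(x)\otimes\hY_\nu(x')\bigr)^{-1}W
\bigl(\hY_\mu(x)\otimes\hY_\nu(x')\bigr).
\]
Call a tensor $F$ {\it regular} if it is a polynomial in $u,v$ with
coefficients holomorphic at $(x,x')=(\mu,\nu)$. Let $[[F]]$ be the result of
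applying $[\ ]$ in both factors. By Proposition \ref{prop:solve}(i), a regular
$F$ fixed by $\tau_1$ and $\tau_2$ equals $[[F]]$. The tensor
$Q^\circ_{\mu\nu}$ is regular, and (\ref{eqn:V}), (\ref{eqn:hl}) give
\begin{equation}
[[Q^\circ_{\mu\nu}]]=\tfrac12(\ep_\mu v-\ep_\nu u)\Pi_0. \label{eqn:QQ}
\end{equation}

First let $(\mu,\nu)=(0,\infty)$. Then $r^\circ$ is regular. So are
$S_0^\circ$ and $(S'_\infty)^\circ$, by Proposition \ref{prop:solve}(ii).
Therefore
\[
Z^\circ_{0\infty}=[[Z^\circ_{0\infty}]]
=\Bigl(-\frac{u+v}2+\frac12+\frac12\Bigl(u-\frac12\Bigr)
+\frac12\Bigl(v-\frac12\Bigr)\Bigr)\Pi_0=0 .
\]
By skew symmetry $Z_{\infty0}=0$ as well.

Now let $\mu=\nu$, and write $\ep=\ep_\nu$,
$c_{ij}=\lambda_{\nu j}/\lambda_{\nu i}$. This time $r$ has a pole along
$x=x'$, which we separate by setting
\[
H=r^\circ-\rho(s)\Pi
=\rho(s)(\Pi^\circ-\Pi)+\bigl(r(\nu)-\tfrac12\ep\Pi\bigr)^\circ .
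\]
The difference $\Pi^\circ-\Pi$ vanishes on $x=x'$. Hence the first term on the
right is holomorphic at $(\nu,\nu)$ and vanishes there. Moreover
$[[r(\nu)^\circ]]=\frac12\ep\Pi_0$ and $[[\Pi^\circ]]=\Pi_0$. Thus $H$ is
regular and $[[H]]=0$.

Near $s=\nu$ we have $\rho(s)=\ep\bigl(\frac12+\sum_{n\ge1}s^{-\ep n}\bigr)$.
So the equation $(\tau_1-1)\Sigma=\rho(s)\Pi$ is solved by
\[
\Sigma(u,v)=\frac\ep2\Bigl(u-\frac12\Bigr)\Pi_0
+\frac\ep2\sum_{i\ne j}\frac{e_{ij}\otimes e_{ji}}{c_{ij}-1}
+\ep\sum_{n\ge1}\sum_{i,j}
\frac{s^{-\ep n}\,e_{ij}\otimes e_{ji}}{q^{-\ep n}c_{ij}-1},
\]
and $\Sigma$ continues meromorphically to all $(u,v)$. The difference
$E=S_\nu^\circ-\Sigma$ is of class $\cL_\nu$ in $u$ and satisfies
$(\tau_1-1)E=H$. By (\ref{eqn:S}), applying $[\ ]$ in the first factor of $E$
gives
\[
\frac\ep2\Bigl(u-\frac12\Bigr)\sum_ie_{ii}\otimes
\bigl(\hY_\nu(x')^{-1}e_{ii}\hY_\nu(x')-e_{ii}\bigr).
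\]
This is holomorphic at $x'=\nu$, and there its second factors have zero
diagonal because $C_\nu$ is triangular. By Proposition \ref{prop:solve}(ii),
with $x'$ as the parameter, $E$ is regular and $[[E]]=0$. The same is true of
$E'=(S'_\nu)^\circ-\Sigma'$, where $\Sigma'(u,v)=-\Pi\Sigma(v,u)\Pi$.

It remains to add up the singular parts. Put
\[
\tR=\sum_{i\ne j}\phi(s,c_{ij})\,e_{ij}\otimes e_{ji}+(\zeta(s)-w)\Pi_0 .
\]
Comparison with (\ref{eqn:phi}), (\ref{eqn:zeta}) shows that
\begin{equation}
\rho(s)\Pi+\Sigma+\Sigma'=-\ep\tR-\tfrac12\ep w\,\Pi_0 . \label{eqn:sum}
\end{equation}
For $\ep=1$ the comparison is term by term. For $\ep=-1$ one first uses
$1/(1-t)=1+t/(1-t)$ to split a geometric series off each of $\Sigma$ and
$\Sigma'$. The continuations of these two series add up to $-2\rho(s)\Pi$, and
the remaining series converge for $|q|<|s|<|q|^{-1}$.

From (\ref{eqn:Z}) and (\ref{eqn:sum}) we obtain
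\[
Z^\circ_{\nu\nu}-\ep\tR=Q^\circ_{\nu\nu}+\tfrac12\ep w\,\Pi_0-H-E-E' .
\]
The left side is fixed by $\tau_1$ and $\tau_2$, by Proposition \ref{prop:per}
and the quasi-periodicity of $\phi$ and $\zeta$. The right side is regular, and
$[[\ ]]$ annihilates it by (\ref{eqn:QQ}). Hence $Z^\circ_{\nu\nu}=\ep\tR$.
This is the assertion, because
$\tR=(x^{D_\nu}\otimes x'^{D_\nu})R^\nu(w)(x^{D_\nu}\otimes x'^{D_\nu})^{-1}$.
\end{pf}

We can now state the main result.

\begin{thm}\label{thm:main}
With respect to the bracket (\ref{eqn:AA})--(\ref{eqn:hA}), the connection
matrix satisfies
\begin{gather}
\{P(u)\ot P(v)\}=\bigl(P(u)\otimes P(v)\bigr)R^\infty(u-v)
-R^0(u-v)\bigl(P(u)\otimes P(v)\bigr), \label{eqn:PP}\\
\{\log\theta_i,P(u)\}=-e_{ii}P(u),\qquad
\{\log\kappa_i,P(u)\}=-P(u)e_{ii}, \label{eqn:lP}
\end{gather}
and the exponents Poisson commute with each other. These formulas define a
Poisson structure on $\cP$. The map $\Phi:\cX^\circ\to\cP$ is Poisson, and on
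$\cX^\circ\cap\cX'$ it is a local isomorphism of Poisson manifolds.
\end{thm}
\begin{pf}
From $Y_\infty=Y_0P$ we get $V_\infty-V_0=Y_0\,dP\,Y_\infty^{-1}$. Hence
\[
(Y_0\otimes Y_0)\{P(u)\ot P(v)\}(Y_\infty\otimes Y_\infty)^{-1}
=Q_{\infty\infty}-Q_{\infty0}-Q_{0\infty}+Q_{00}.
\]
On substituting (\ref{eqn:Z}), the terms $r$, $S_\mu$, $S'_\nu$ cancel. By
Proposition \ref{prop:Z} we are left with $Z_{\infty\infty}+Z_{00}$, and
(\ref{eqn:PP}) follows.

By (\ref{eqn:lA}) and (\ref{eqn:hl}), the flow of
$\{\log\lambda_{\nu i},\,\cdot\,\}$ is
$(A,h)\mapsto(g^{\ep_\nu}Ag^{-\ep_\nu},gh)$ with $g=\exp(te_{ii}/2)$. By
uniqueness in Proposition \ref{prop:bir} it sends $Y_\mu$ to
$g^{\ep_\nu}Y_\mu g^{-\ep_\nu-\ep_\mu}$. Thus $P$ goes to $g^{-2}P$ for $\nu=0$
and to $Pg^{-2}$ for $\nu=\infty$. This proves (\ref{eqn:lP}).

The formulas express the brackets of the coordinates of $\cP$ as holomorphic
functions on $\cP$, and so define a bivector. By Proposition \ref{prop:inj} and
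what we have just proved, this bivector satisfies (\ref{eqn:PP}),
(\ref{eqn:lP}) and the Jacobi identity on a non-empty open set. As $\cP$ is
connected, it does so everywhere.
\end{pf}

\Remark
By (\ref{eqn:C}) and (\ref{eqn:lP}), the single-valued matrix $C(x)$ also obeys
(\ref{eqn:PP}), with $R^\nu_{ij}$ replaced by
$\phi(s,\lambda_{\nu j}/\lambda_{\nu i})$ for $i\neq j$ and by $\zeta(s)$ for
$i=j$. Note that the bracket (\ref{eqn:AA})--(\ref{eqn:hA}) does not contain
$q$. The elliptic curve $\C^*/q^\Z$ enters only through $\Phi$.

\section{Connection preserving deformation}

We now number the zeroes $\alpha_j$. Let
$(k,l,n)\in\Z^m\times\Z^m\times\Z^{mN}$ satisfy $\sum k_i=\sum l_i+\sum n_j$.
This condition is dictated by the relation
\begin{equation}
\prod_i\theta_i=\prod_i\kappa_i\prod_j(-\alpha_j). \label{eqn:fuchs}
\end{equation}
A {\it connection preserving deformation} of type $(k,l,n)$ sends a point of
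$\cX'$ to a point, marked by a bar, with
\begin{equation}
\overline D_0=D_0+\diag(k_i),\quad
\overline D_\infty=D_\infty+\diag(l_i),\quad
\overline\alpha_j=q^{n_j}\alpha_j,\quad \overline P=P. \label{eqn:def}
\end{equation}

\begin{thm}\label{thm:def}
For each type the deformation exists on a dense open set and is unique. It is
rational in $A,C_0,C_\infty$ and the $\alpha_j$. The deformations commute with
each other and preserve the bracket (\ref{eqn:AA})--(\ref{eqn:hA}).
\end{thm}

The construction by elementary transformations given below is standard (cf.\
\cite{Bor,Sa2}). For an algebro-geometric treatment of such maps and their
Poisson properties, see \cite{Ra}. Here the invariance of the bracket is read
off from the periodicity of (\ref{eqn:R}) in the exponents.

\medskip
\begin{pf}
Uniqueness and commutativity follow from Proposition \ref{prop:inj}. Let
$\sigma$ be the automorphism of $\cP$ which shifts $D_0,D_\infty$ as in
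(\ref{eqn:def}) and fixes $P$. It preserves (\ref{eqn:PP})--(\ref{eqn:lP}),
because $R^\nu$ has period $1$ in each $d_{\nu i}$. A holomorphic deformation
is locally equal to $\Phi^{-1}\sigma\Phi$. So it is locally biholomorphic, and
it is Poisson by Theorem \ref{thm:main}. In particular the preimage of a dense
open set is dense and open. It therefore suffices to construct the deformations
for generators of the lattice of types and for their negatives.

Fix $i,j,\nu$ and put $\alpha=\alpha_j$. For a column vector $f$ and a row
vector $\ell$ with $\ell f\neq0$, set
\[
p=\frac{f\ell}{\ell f},\qquad B(x)=I-p+b(x)p,\qquad
\overline A(x)=B(qx)A(x)B(x)^{-1}.
\]
We make one of the following choices.
\begin{itemize}
\item[(a)] $\ell A(\alpha)=0$, and $f$ is the $i$-th column of $C_\nu$. Take
$b=x/(x-q\alpha)$ if $\nu=0$ and $b=1/(x-q\alpha)$ if $\nu=\infty$.
\item[(b)] $A(\alpha)f=0$, and $\ell$ is the $i$-th row of $C_\nu^{-1}$. Take
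$b=(x-\alpha)/x$ if $\nu=0$ and $b=x-\alpha$ if $\nu=\infty$.
\end{itemize}
The condition at $\alpha$ removes the only possible pole of $\overline A$ in
$\C^*$. In case (a) the matrix $B\hY_\nu x^{\ep_\nu e_{ii}}$ is holomorphic at
$\nu$, and in case (b) so is $B\hY_\nu x^{-\ep_\nu e_{ii}}$. It is invertible
there since $\det B=b$. At the other one of the points $0,\infty$, the matrix
$B$ is itself holomorphic and invertible. Hence $BY_0$ and $BY_\infty$ have the
form (\ref{eqn:Y}). It follows that $\overline A$ is a polynomial of degree $N$
with the same connection matrix. The only changes in the exponents and zeroes
are
\[
\text{(a)}\ \ (\alpha_j,d_{\nu i})\mapsto(q\alpha_j,\,d_{\nu i}-\ep_\nu),
\qquad
\text{(b)}\ \ (\alpha_j,d_{\nu i})\mapsto(q^{-1}\alpha_j,\,d_{\nu i}+\ep_\nu).
\]
The types (a) generate the lattice, and the formulas are rational.

Finally, the points where one of the products $\ell f$ vanishes form an
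analytic subset of the connected manifold $\cX'$. This subset is proper.
Indeed, in case (a) replacing $A(x)$ by $A(x)g$ with a generic constant matrix
$g$ keeps the vectors $\ell$ and makes $A_0$ and $A_N$ generic. In case (b) use
$gA(x)$.
\end{pf}

\section{First integrals}

Any function of $P$ is a first integral of the deformations. Theorem
\ref{thm:main} allows us to choose such functions in canonical pairs. We use
zeroes of minors, as in the separation of variables \cite{Sk} and in
Gelfand--Tsetlin coordinates \cite{GKLO}.

For $1\le k<m$ let $\Delta_k(u)$ be the minor of $P(u)$ with rows and columns
$1,\dots,k$. Let $\Gamma_k(u)$ be the minor obtained from it by replacing
\begin{quote}
column $k$ by column $k+1$ if $k$ is odd,\\
row $k$ by row $k+1$ if $k$ is even.
\end{quote}
By (\ref{eqn:C}), $\Delta_k$ has $kN$ zeroes modulo
$\Z+(2\pi\sqrt{-1}/\log q)\Z$ unless it vanishes identically. Consider the
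condition
\begin{equation}
\text{for each $k$, the zeroes of $\Delta_k$ are simple and are not zeroes of
$\Gamma_k$.} \label{eqn:gen}
\end{equation}
Where it holds, choose locally representatives $u_{k,1},\dots,u_{k,kN}$ of
these zeroes and put
\begin{equation}
\xi_{k,a}=q^{u_{k,a}},\qquad
\eta_{k,a}=\left(\frac{\Gamma_k(u_{k,a})}{\Gamma_k(u_{k,kN})}\right)^{(-1)^k}
\qquad(1\le a<kN). \label{eqn:xieta}
\end{equation}

\begin{thm}\label{thm:int}
Condition (\ref{eqn:gen}) holds on a dense open subset of $\cX$. The
$(m-1)(mN-2)$ functions (\ref{eqn:xieta}) are invariant, are unchanged by every
connection preserving deformation, and satisfy
\[
\{\log\xi_{k,a},\log\eta_{l,b}\}=\delta_{kl}\delta_{ab},\qquad
\{\xi_{k,a},\xi_{l,b}\}=\{\eta_{k,a},\eta_{l,b}\}=0 .
\]
Near a generic point they are coordinates on the space of systems
(\ref{eqn:sys}) with given $\theta_i,\kappa_i,\alpha_j$ modulo conjugation.
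\end{thm}
\begin{pf}
For fixed $k$, the set where (\ref{eqn:gen}) fails is the projection to $\cP$
of an analytic subset of $\cP\times(\C^*/q^\Z)$, and so is analytic. To see
that it is proper, let $k$ be odd and let the only non-zero entries of $P$ be
$P_{ii}$ $(i\le k)$, $P_{i+1,i}$ $(i<k)$ and $P_{1,k+1}$. Then
$\Delta_k=\prod P_{ii}$ and $\Gamma_k=\pm P_{1,k+1}\prod P_{i+1,i}$. For
generic exponents these entries can be chosen with simple and mutually distinct
zeroes. For even $k$ transpose the pattern. The first assertion now follows
from Proposition \ref{prop:inj}.

The functions (\ref{eqn:xieta}) depend only on $P$, and do not change when $P$
is multiplied on either side by a constant diagonal matrix. Hence they are
invariant first integrals.

To find their brackets, write (\ref{eqn:PP}) in components:
\begin{equation}
\{P_{ij}(u),P_{i'j'}(v)\}=R^\infty_{j'j}\,P_{ij'}(u)P_{i'j}(v)
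-R^0_{ii'}\,P_{i'j}(u)P_{ij'}(v). \label{eqn:comp}
\end{equation}
Only the rows $i,i'$ and the columns $j,j'$ occur. So every square submatrix
$M$ of $P$ obeys a relation of the form (\ref{eqn:PP}). The partial traces
$\tr_1$ of the two $r$-matrices in this relation are both equal to the scalar
$\psi=\zeta(q^w)-w$. Therefore
\[
\{\det M(u),M(v)\}=\det M(u)\,\bigl(M(v)\psi-\psi M(v)\bigr)=0 .
\]
Thus two minors Poisson commute whenever one submatrix contains the other.
Because rows and columns alternate in the definition of $\Gamma_k$, this
applies to any two of the $\Delta_k$, $\Gamma_l$, except for the pairs
$\Delta_k,\Gamma_k$.

Let $k$ be odd and $i\le k$. Multiplying (\ref{eqn:comp}) by the cofactors of
$\Delta_k(u)$ and summing, we get
\[
\{\Delta_k(u),P_{i,k+1}(v)\}=\sum_{j\le k}R^\infty_{k+1,j}\,
\beta_j(u)P_{ij}(v)-\psi\,\Delta_k(u)P_{i,k+1}(v).
\]
Here $\beta_j$ is $\Delta_k$ with column $j$ replaced by column $k+1$, so that
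$\beta_k=\Gamma_k$. Insert this in the last column of $\Gamma_k(v)$. The terms
with $j<k$ drop out, and we obtain the odd case of
\[
(-1)^{k-1}\{\Delta_k(u),\Gamma_k(v)\}
=\chi_k(w)\Gamma_k(u)\Delta_k(v)-\psi\,\Delta_k(u)\Gamma_k(v),
\]
with $\chi_k=R^\infty_{k+1,k}$. The same computation with rows gives the even
case, with $\chi_k=R^0_{k,k+1}$. Setting $u=u_{k,a}$ we find
\[
\{u_{k,a},\Gamma_k(v)\}=(-1)^k\,\chi_k(u_{k,a}-v)\,\Gamma_k(u_{k,a})\,
\frac{\Delta_k(v)}{\Delta_k'(u_{k,a})}.
\]
The function $\chi_k$ has poles only where $q^w\in q^\Z$, and
$\chi_k(w)\sim-1/(w\log q)$ as $w\to0$. Since all the $u_{k,a}$ Poisson commute
with each other, letting $v\to u_{k,b}$ gives
\[
\{u_{k,a}\log q,\ \log\Gamma_k(u_{k,b})\}=(-1)^k\delta_{ab}
\qquad(1\le a,b\le kN).
\]
For $(k,a)\ne(l,b)$ we have now shown that $\{u_{k,a},\Gamma_l(v)\}$ vanishes
at $v=u_{l,b}$. Together with $\{\Gamma_k(u),\Gamma_l(v)\}=0$ and the chain
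rule, this gives $\{\Gamma_k(u_{k,a}),\Gamma_l(u_{l,b})\}=0$. The stated
brackets follow.

Lastly we count dimensions. The systems modulo conjugation depend on $Nm^2+1$
parameters. The only relation among the $\theta_i,\kappa_i,\alpha_j$ is
(\ref{eqn:fuchs}). To see this, take $A$ with $A_{i,i+1}=1$ and all other
non-zero entries on the diagonal or in the last row. Varying the last row, with
$\theta_i,\kappa_i$ fixed, makes the coefficients of $x,\dots,x^{mN-1}$ in
$\det A$ arbitrary. So a generic level set has dimension
\[
Nm^2+1-(2m+mN-1)=(m-1)(mN-2).
\]
The functions (\ref{eqn:xieta}) are independent on it, since they commute with
$\theta_i,\kappa_i,\alpha_j$ and their matrix of brackets is invertible.
\end{pf}

\section{The case of $q$-$P_{VI}$}

Let $m=N=2$. Let the zeroes of $\det A$ be $ta_1,ta_2,a_3,a_4$, and let
$\theta_1,\theta_2$ be proportional to $t$. In the gauge
$A_2=\diag(\kappa_1,\kappa_2)$, Jimbo and Sakai define $y,z$ by
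\[
A_{12}(y)=0,\qquad A_{22}(y)=q\kappa_1\kappa_2(y-a_3)(y-a_4)z .
\]
For fixed parameters these are coordinates on a dense open part of the space of
systems modulo conjugation. According to \cite{JS}, the deformation
$t\mapsto qt$, of type $k=(1,1)$, $l=(0,0)$, $n=(1,1,0,0)$, is given by
\begin{equation}
\frac{y\overline y}{a_3a_4}
=\frac{(\overline z-tb_1)(\overline z-tb_2)}
{(\overline z-b_3)(\overline z-b_4)},\qquad
\frac{z\overline z}{b_3b_4}=\frac{(y-ta_1)(y-ta_2)}{(y-a_3)(y-a_4)},
\label{eqn:qp6}
\end{equation}
where $b_i=ta_1a_2/\theta_i$ $(i=1,2)$, $b_3=1/(q\kappa_1)$ and
$b_4=1/\kappa_2$.

\begin{thm}\label{thm:p6}
Let $u_1,u_2$ be the two zeroes of $P_{11}(u)$, and put $\xi=q^{u_1}$,
$\eta=P_{12}(u_2)/P_{12}(u_1)$. Wherever (\ref{eqn:gen}) holds we have, for
fixed $t$ and fixed parameters,
\begin{equation}
\frac{dy\wedge dz}{yz}=\frac{d\xi\wedge d\eta}{\xi\eta}. \label{eqn:form}
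\end{equation}
In the variables $\xi,\eta$ the equation (\ref{eqn:qp6}) becomes
$\overline\xi=\xi$, $\overline\eta=\eta$.
\end{thm}
\begin{pf}
By continuity we may work on $\cX^\circ$. The gauge of Section 3 differs from
the present one by a lower triangular conjugation, which changes neither $y$
nor $A_{22}(y)$. In that gauge (\ref{eqn:AA}) gives
$\{A_{12}(x),A_{12}(x')\}=0$ and
\[
\{A_{12}(x),A_{22}(x')\}
=\frac{x'}{x-x'}A_{22}(x)A_{12}(x')-\rho(s)A_{12}(x)A_{22}(x').
\]
Since $A_{12}(x)$ is proportional to $x-y$, setting $x=y$ yields
$\{y,A_{22}(x')\}=x'A_{22}(y)$. The parameters commute with all invariant
functions, so $\{\log y,\log z\}=1$. By Theorem \ref{thm:int} we also have
$\{\log\xi,\log\eta\}=1$. Hence the Jacobian of $(\log\xi,\log\eta)$ with
respect to $(\log y,\log z)$ equals $1$. The last assertion is contained in
Theorem \ref{thm:int}.
\end{pf}

There is a global version of this statement. For generic parameters the
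following facts are known.
\begin{itemize}
\item The form $\omega=dy\wedge dz/(yz)$ extends to a holomorphic symplectic
form on the space of initial conditions $\mathcal I$ of (\ref{eqn:qp6})
\cite{Sa1}.
\item The connection matrices modulo left and right diagonal factors form an
affine Segre surface $\mathcal Z$, whose coordinates are rational functions of
the connection matrix \cite{JR,RS}. The Riemann--Hilbert map
${\rm RH}:\mathcal I\to\mathcal Z$ is biholomorphic
\cite[Proposition 2.6]{Ro}.
\item The projective closure of $\mathcal Z$ is smooth, and its curve at
infinity is an irreducible anticanonical divisor \cite{JMR}. So there is a
rational two-form $\Omega$, unique up to scale, with a simple pole along this
curve and no other poles or zeroes.
\end{itemize}

\begin{prop}
For generic parameters, ${\rm RH}^*\Omega$ is a non-zero constant multiple of
$\omega$.
\end{prop}
\begin{pf}
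Transport $\omega$ to $\mathcal Z$, where it is holomorphic and has no zeroes.
Since $\{y,z\}=yz$, the corresponding bracket is the one induced by
(\ref{eqn:PP}) on invariant functions. The right side of (\ref{eqn:PP}) is
polynomial in $P$, so brackets of rational functions are rational. Hence
$\omega/\Omega$ is a rational function with no zeroes or poles on $\mathcal Z$.
Its divisor is a multiple of the irreducible curve at infinity, and it must
therefore be constant.
\end{pf}

\section{Discussions}

We have shown that Birkhoff's map turns the trigonometric bracket into an
elliptic one, and that it integrates the connection preserving deformations by
a canonical transformation. The proof uses only the local solutions at $0$ and
$\infty$ and the pole of $r(s)$.

We assumed throughout that $A_0$ and $A_N$ are invertible and satisfy
(\ref{eqn:nr}). Resonant or repeated exponents are not covered. Neither are the
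irregular systems which underlie the degenerate $q$-Painlev\'e equations, where
$q$-Stokes matrices would have to be included. We have also not studied the
limit $q\to1$, in which (\ref{eqn:PP}) should lead to the brackets of monodromy
and Stokes matrices.

Finally, in the differential case the $\tau$-function is a generating function
of the monodromy map \cite{BK}. It is natural to ask whether the Fredholm
determinant of \cite{DR} plays the same role for the transformation
(\ref{eqn:form}).

\end{document}
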